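\documentclass[fleqn,reqno]{amsart}
\usepackage{amssymb}
\allowdisplaybreaks[4]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\bwp}{\boldsymbol{\wp}}
\newcommand{\OO}{\mathcal{O}}
\usepackage{hyperref}
\begin{document}
\title{A Complete System of Hyperelliptic Addition Laws}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
\noindent For hyperelliptic curves of genus $g$ with a rational
Weierstrass point we write down $g+1$ determinantal addition laws
that together cover every pair of points of the Jacobian, in every
characteristic. One of them is the law of Buchstaber and Leykin. The
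same construction yields a complete system of $g+1$ biquadratic laws,
which for $g=1$ is the system of Bosma and Lenstra. Over
$\mathbb{C}$, no $g$ laws suffice even on a product of two nonempty
Zariski open sets.
\end{abstract}
\maketitle

\section{Introduction}
The sum of two points of the cubic $y^2=x^3+\lambda_4x+\lambda_6$ is
determined by the slope of the line joining them, and this slope has
two expressions:
\begin{equation}\label{slope}
\frac{y_1-y_2}{x_1-x_2}=\frac{x_1^2+x_1x_2+x_2^2+\lambda_4}{y_1+y_2}.
\end{equation}
Either fraction turns into $0/0$ for some pairs of points, but on a
nonsingular cubic the two never do so together. Lange and Ruppert
\cite{LR} studied this phenomenon on an arbitrary projective Abelian
variety. They call a tuple of bihomogeneous polynomials an
\emph{addition law} if it gives the coordinates of the sum wherever
it does not vanish. A system of laws is \emph{complete} if at each
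pair of points one of the laws does not vanish. Bosma and Lenstra
\cite{BoL} wrote down a complete system of two laws for the
Weierstrass cubic. Arene, Kohel and Ritzenthaler \cite{AKR} proved
that in dimension $g$ at least $g+1$ laws are needed. Over an
algebraically closed field $g+1$ biquadratic laws in general position
are complete, but that argument gives no formula, and the choice
depends on the variety.

For the hyperelliptic vector functions
$\bwp=(\wp_{g,1},\dots,\wp_{g,g})$ and
$\bwp'=(\wp_{g,g,1},\dots,\wp_{g,g,g})$ a closed addition formula was
found by Buchstaber and Leykin \cite[Theorem 4.6, Corollary
5.2]{BL1}. It rests on passing an entire function of order $3g$
through two divisors, and it holds for generic pairs. The method has
been carried over to other curves \cite{BL2,Kop}, see also the survey
\cite{Ber}. Urbanik \cite{Ur} obtained a generic formula in Mumford
coordinates. He points out that it misses doubling, as well as a
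collection of special cases that appears to grow with $g$, and leaves
these cases open. In practice they are handled by algorithms with
branching \cite{Ca,BK}. Projective descriptions of the group law are
due to Flynn \cite{Fl} for $g=2$ and to Anderson \cite{An} for any
curve, and Laga and Thorne \cite{LT} describe the hyperelliptic Kummer
variety with its duplication map. Riemann's theta relations also
supply addition laws once a level structure is adjoined. We have not
found in the literature an explicit complete system of $g+1$ laws for
any $g\geqslant2$.

Here we construct such systems for all $g$ and all curves
$y^2+h(x)y=f(x)$ with $\deg f=2g+1$ and $\deg h\leqslant g$, over any
field. Theorem \ref{main} gives $g+1$ formulas, by determinants of
order at most $g+1$, such that every pair of points of the Jacobian is
covered by one of them. The summands may coincide, and the summands
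and the sum may lie on the theta divisor $\Theta$. The law of
\cite{BL1} is one of the $g+1$. Theorem \ref{projective} gives a
complete system of $g+1$ biquadratic laws, in the sense of \cite{LR},
for the embedding by $|3\Theta|$. Theorem \ref{lower} strengthens the
bound of \cite{AKR} over $\mathbb{C}$: one still needs $g+1$ laws
after removing any proper subvariety from the range of each summand.
So the number $g+1$ is optimal already for the functions $\bwp$ and
$\bwp'$.

All the laws come from one block Hankel matrix. For two points with
Mumford triples $(U_i,V_i,W_i)$ its blocks are the coefficients of the
expansion at $x=\infty$ of
\begin{equation}\label{symbol}
M(x)=\frac{1}{U_1}\begin{pmatrix}U_2&V_1+V_2+h\\ V_1-V_2&W_2\end{pmatrix}.
\end{equation}
The linear relations among the rows of this matrix describe the sum of
the points, and those among the columns describe their difference. The
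difference lies in one of $g+1$ strata, and to each stratum there
corresponds a fixed basis of columns.

\section{The hyperelliptic groupoid over a field}
The material of this section is classical in substance, cf.\
\cite{Mu2,Ca}. We give the proof in the form needed later.

\subsection{Entire functions}
Let $K$ be a field, let $f\in K[x]$ be monic of degree $2g+1$, where
$g\geqslant1$, and let $h\in K[x]$ have degree at most $g$. The ring
of entire functions on the curve $y^2+hy=f$ is
\[
R=K[x,y]/(y^2+hy-f)=K[x]\oplus K[x]\,y.
\]
The curve may be singular. Give $x$ the weight $2$ and $y$ the weight
$2g+1$. The monomials $x^a$ and $x^ay$ have pairwise distinct weights.
The \emph{order} $\ord r$ of a nonzero $r\in R$ is the highest weight
that occurs in $r$, and $r$ is \emph{monic} if the corresponding
coefficient is $1$. Under multiplication orders add and leading
coefficients multiply. Hence $R$ is a domain, and both notions extend
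to its field of fractions.

We write $r\mapsto\bar r$ for the involution $y\mapsto-y-h$. It
preserves the order and multiplies the leading coefficient by
$(-1)^{\ord r}$. The product $r\bar r$ is the norm of $r$ down to
$K(x)$.

\subsection{Points and ideals}
\begin{definition}
A \emph{point of degree $d$}, $0\leqslant d\leqslant g$, is a pair
$A=(U,V)$ of polynomials in $x$ such that $U$ is monic of degree $d$,
$\deg V<d$, and $W=(f-hV-V^2)/U$ is a polynomial.
\end{definition}
The kernel of the homomorphism $R\to K[x]/(U)$, $y\mapsto V$, is the
ideal
\[
I_A=K[x]\,U\oplus K[x]\,(y-V).
\]
Its conjugate $\bar I_A$ belongs to the point
$\bar A=(U,-V-h\bmod U)$. The orders of the nonzero elements of $I_A$
form the set
\[
\Sigma_d=\{2d,2d+2,\dots\}\cup\{2g+1,2g+3,\dots\}.
\]
This set omits exactly $g+d$ nonnegative integers, all less than $2g$.

For a nonzero ideal $I$ denote by $N_I\in K[x]$ the characteristic
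polynomial of multiplication by $x$ on $R/I$.

\begin{lemma}\label{reduction}
Let $I$ be a nonzero ideal and $n=\dim_KR/I$. There is exactly one
point $A=(U,V)$ such that $I=\rho I_A$ for some $\rho$ in the field of
fractions. Let $d$ be its degree. The orders of the nonzero elements
of $I$ form the set $\Sigma_d+n-d$. If $r,r'\in I$ are monic of orders
$n+d$ and $n-d+2g+1$, then for some $q\in K[x]$
\begin{equation}\label{norms}
r\bar r=(-1)^{n+d}N_I\,U,\qquad r'\bar r=(-1)^{n+d}N_I\,(y-V+qU).
\end{equation}
\end{lemma}
\begin{proof}
Let $r\in I$ be monic of least order, and let $r'\in I$ be monic of
least order of the opposite parity. Cancelling leading terms, we see
that $r,r'$ is a basis of $I$ over $K[x]$. Write $yr=V'r+Ur'$.
Comparison of parities gives $\ord(Ur')=\ord(yr)$. So $U$ is monic and
$2\deg U=2g+1+\ord r-\ord r'\leqslant2g$. Put $\rho=r/U$ and
$V'=V-qU$ with $\deg V<\deg U$. Then
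\[
r=\rho U,\qquad r'=\rho\,(y-V+qU).
\]
The module $K[x]U\oplus K[x](y-V)=\rho^{-1}I$ is stable under $y$, so
it contains $(y+h+V)(y-V)=f-hV-V^2$. Therefore $U$ divides this
polynomial, and $A=(U,V)$ is a point with $I=\rho I_A$.

Conversely, if $I=\rho I_A$ with $\rho$ monic, then $\rho U$ and
$\rho(y-V)$ may be taken for $r$ and $r'$. The element $r$ is unique,
and $r'$ is unique modulo $K[x]r$. Hence $A$ is unique.

The orders in $I$ form the set $\Sigma_d+\ord\rho$, and $n$ is the
number of elements of $\Sigma_0$ outside this set. Thus
$n=d+\ord\rho$, and $r,r'$ are exactly the elements described in the
statement. The determinant of $r,r'$ with respect to the basis $1,y$
is $N_I$ up to a constant factor. It is also equal to
$\rho\bar\rho\,U$. Comparing the leading coefficients, we get
\begin{equation}\label{rho}
\rho\bar\rho\,U=(-1)^{n-d}N_I,
\end{equation}
and \eqref{norms} follows.
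\end{proof}

\begin{definition}
The point $A_1\star A_2$ is the one that Lemma \ref{reduction} assigns
to the ideal $I_{A_1}I_{A_2}$.
\end{definition}
On a nonsingular curve $I_A$ is the ideal of an effective divisor $D$
of degree $d$. The map $A\mapsto[D-d\infty]$ identifies the points
with the $K$-points of the Jacobian, the operation $\star$ with
addition, and $A\mapsto\bar A$ with the change of sign. Let
$K=\mathbb{C}$, $h=0$, and let the coefficient of $x^{2g}$ in $f$
vanish. As the curve varies, the points of degree $g$ then make up the
groupoid $\mathbb{C}^{3g}$ of \cite{BL1}.

\section{The Hankel matrix of a pair of points}
Fix points $A_i=(U_i,V_i)$ of degrees $d_i$, $i=1,2$, on the same
curve. Put $I_i=I_{A_i}$ and $n=d_1+d_2$.

\begin{definition}
The pair $(A_1,A_2)$ is \emph{regular} if the polynomials $U_1$,
$U_2$, $2V_2+h$ and $W_2$ have no common root.
\end{definition}
Let $x_0$ be a common root of $U_2$, $2V_2+h$ and $W_2$. It is a
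double root of $V_2^2+hV_2-f$, so both partial derivatives of
$y^2+hy-f$ vanish at $(x_0,V_2(x_0))$. This singular point is the only
point of the curve over $x_0$. Thus a pair is regular unless both
divisors pass through the same singular point. \emph{On a nonsingular
curve every pair is regular.}

The ideals $I_2$ and $\bar I_2$ have bases $\varphi_i$ and $\psi_i$
over $K$, where $i\in\Sigma_{d_2}$, given by
\begin{gather*}
\varphi_{2d_2+2a}=x^aU_2,\qquad \varphi_{2g+1+2a}=x^a(y-V_2),\\
\psi_{2d_2+2a}=x^aU_2,\qquad \psi_{2g+1+2a}=x^a(y+h+V_2),\qquad a\geqslant0.
\end{gather*}
Both $\varphi_i$ and $\psi_i$ are monic of order $i$. The four
products of the generators, divided by $U_2$, are
\begin{equation}\label{four}
U_2,\qquad y+h+V_2,\qquad y-V_2,\qquad W_2.
\end{equation}
In particular $I_2\bar I_2\subset U_2R$. Let $\res$ denote the
coefficient of $x^{-1}$ in the expansion at $x=\infty$, and set
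\[
\ell(r)=\res\frac{r(x,V_1(x))}{U_1(x)}\quad(r\in R),\qquad
\langle r,s\rangle=\ell\Big(\frac{rs}{U_2}\Big)\quad(r\in I_2,\ s\in\bar I_2).
\]

\begin{definition}
The \emph{Hankel matrix} of the pair is
$H=(\langle\varphi_i,\psi_j\rangle)_{i,j\in\Sigma_{d_2}}$.
\end{definition}
By \eqref{four}, the $2\times2$ block of $H$ in the rows $2d_2+2a$,
$2g+1+2a$ and the columns $2d_2+2b$, $2g+1+2b$ is equal to
$\res x^{a+b}M(x)$, with $M(x)$ as in \eqref{symbol}. Since $U_1$ and
$U_2$ are monic, the entries of $H$ are polynomials over $\mathbb{Z}$
in the coefficients of $U_i$, $V_i$, $f$ and $h$.

\begin{lemma}\label{pairing}
Let the pair be regular. The $R$-modules $I_2/I_1I_2$ and
$\bar I_2/I_1\bar I_2$ are isomorphic to $R/I_1$, and
$\langle\,,\rangle$ induces a nondegenerate pairing between them. The
ideals $I_1I_2$ and $I_1\bar I_2$ have codimension $n$ in $R$, and for
each of them $N_I=U_1U_2$.
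\end{lemma}
\begin{proof}
The elements \eqref{four} and $U_1\in I_1$ generate the unit ideal, by
regularity. So each maximal ideal containing $I_1$ misses one of the
elements \eqref{four}. By the Chinese remainder theorem there are
$r_0\in I_2$ and $s_0\in\bar I_2$ such that $r_0s_0/U_2$ lies in none
of these maximal ideals. Multiplying $r_0$ by an element of $R$, we
arrange that $r_0s_0/U_2\equiv1\bmod I_1$.

For $r\in I_2$ we have $r\equiv(rs_0/U_2)\,r_0\bmod I_1I_2$, so $r_0$
generates $I_2/I_1I_2$. If $pr_0\in I_1I_2$ with $p\in R$, then
$pr_0s_0/U_2\in I_1$, and hence $p\in I_1$. Thus
$I_2/I_1I_2\cong R/I_1=K[x]/(U_1)$. The same argument applies to $s_0$
and $\bar I_2$.

As $\ell$ vanishes on $I_1$, the pairing descends to the quotients.
For $p,q\in K[x]$ it takes the value
$\langle pr_0,qs_0\rangle=\res(pq/U_1)$. In the basis
$1,x,\dots,x^{d_1-1}$ this form has ones on the antidiagonal and zeros
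above it, so it is nondegenerate. The last assertion follows from the
filtrations $R\supset I_2\supset I_1I_2$ and
$R\supset\bar I_2\supset I_1\bar I_2$.
\end{proof}

Call an integer $d$, $0\leqslant d\leqslant g$, \emph{admissible} if
$\Sigma_d+n-d\subset\Sigma_{d_2}$, and in that case put
\[
S_d=\Sigma_{d_2}\setminus(\Sigma_d+n-d).
\]
Counting the elements below a large bound shows that $S_d$ has $d_1$
elements. These sets depend only on $g$, $d_1$ and $d_2$. In the
principal case $d_1=d_2=g$ all $d=0,\dots,g$ are admissible, and
\begin{equation}\label{sets}
S_d=\{2g,2g+1,\dots,2g+d-1\}\cup\{2g+d+1,2g+d+3,\dots,4g-d-1\}.
\end{equation}
Write $H[S,S']$ for the submatrix with rows $S$ and columns $S'$. For
admissible $d$ and $e$ let
\[
\Delta_{d,e}=\det H[S_d,S_e],
\]
an empty determinant being $1$.

\begin{lemma}\label{minors}
Let the pair be regular. Then $\Delta_{d,e}=\alpha_d\beta_e$, where
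$\alpha_d\neq0$ if and only if the $\varphi_i$, $i\in S_d$, give a
basis of $I_2/I_1I_2$, and $\beta_e\neq0$ if and only if the $\psi_j$,
$j\in S_e$, give a basis of $\bar I_2/I_1\bar I_2$. The degree of
$A_1\star A_2$ is the largest admissible $d$ with $\alpha_d\neq0$. The
degree of $A_1\star\bar A_2$ is the largest admissible $e$ with
$\beta_e\neq0$.
\end{lemma}
\begin{proof}
Choose dual bases in the two quotients. Let $\alpha_d$ and $\beta_e$
be the determinants of the indicated vectors in these bases. Then
$\Delta_{d,e}=\alpha_d\beta_e$.

Let $k$ be the degree of $A_1\star A_2$. By Lemmas \ref{reduction} and
\ref{pairing}, the orders in $I_1I_2$ form the set $\Sigma_k+n-k$.
Since $I_1I_2\subset I_2$, the number $k$ is admissible. A nonzero
combination of the $\varphi_i$, $i\in S_k$, has its order in $S_k$ and
so does not belong to $I_1I_2$. Hence $\alpha_k\neq0$.

Now let $d>k$ be admissible. The least element of $\Sigma_d+n-d$ is
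$n+d$, so $S_d$ contains all $i\in\Sigma_{d_2}$ with
$i\leqslant n+k$. An element of $I_1I_2$ of order $n+k$ is therefore a
combination of the $\varphi_i$, $i\in S_d$, and $\alpha_d=0$. The proof
for $\beta_e$ is the same.
\end{proof}

\section{The complete addition law of the hyperelliptic groupoid}
For admissible $d,e$ and $i\in\Sigma_d+n-d$ introduce the entire
function
\begin{equation}\label{bordered}
r^{d,e}_i(x,y)=\det\begin{pmatrix}
H[S_d,S_e]&(\varphi_j)_{j\in S_d}\\
H[\{i\},S_e]&\varphi_i
\end{pmatrix}.
\end{equation}
The determinant has order $d_1+1\leqslant g+1$. We say that \emph{the
law number $e$ applies} to a pair if $\Delta_{d,e}\neq0$ for some
admissible $d$.

\begin{theorem}\label{main}
Let $(A_1,A_2)$ be a regular pair, for instance any pair on a
nonsingular curve.
\begin{enumerate}
\item At least one of the laws $e=0,\dots,g$ applies to it, namely the
one with $e=\deg(A_1\star\bar A_2)$.
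\item Suppose that the law $e$ applies, and let $d$ be the largest
admissible number with $\Delta_{d,e}\neq0$. Put
\[
\Delta=\Delta_{d,e},\qquad r=r^{d,e}_{n+d},\qquad r'=r^{d,e}_{n-d+2g+1}.
\]
Then $A_1\star A_2=(U_3,V_3)$ has degree $d$, and
\begin{equation}\label{law}
U_3=\frac{(-1)^{n+d}\,r\,\bar r}{\Delta^2\,U_1U_2},\qquad
V_3=\Big(y-\frac{(-1)^{n+d}\,r'\,\bar r}{\Delta^2\,U_1U_2}\Big)\bmod U_3.
\end{equation}
The divisions by $U_1U_2$ are exact, and the expression in the large
brackets does not depend on $y$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma \ref{minors} the law $e$ applies if and only if
$\beta_e\neq0$, and in that case $d=\deg(A_1\star A_2)$. The same
Lemma gives (1).

Let $i\in\Sigma_d+n-d$ and $j\in S_e$. Then
$\langle r^{d,e}_i,\psi_j\rangle$ is a determinant with two equal
columns and so vanishes. These $\psi_j$ span $\bar I_2/I_1\bar I_2$,
and Lemma \ref{pairing} yields $r^{d,e}_i\in I_1I_2$. Expansion of
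\eqref{bordered} along the last column shows that
$r^{d,e}_i/\Delta-\varphi_i$ is a combination of the $\varphi_j$,
$j\in S_d$.

On the other hand, $I_1I_2$ contains a monic element of order $i$.
Subtracting from it elements of $I_1I_2$ of lower orders, we bring it
to the form $\varphi_i+\sum c_j\varphi_j$ with $j\in S_d$, $j<i$. Its
difference with $r^{d,e}_i/\Delta$ lies in $I_1I_2$ and in the span of
the $\varphi_j$, $j\in S_d$. As $\alpha_d\neq0$, the difference is
zero. Thus $r^{d,e}_i/\Delta$ is monic of order $i$. Formulas
\eqref{law} are now \eqref{norms} for the ideal $I_1I_2$ and its
elements $r/\Delta$ and $r'/\Delta$.
\end{proof}

Two of the laws have a familiar meaning.

\begin{cor}\label{special}
Consider regular pairs with $d_1=d_2=g$. The law $e=1$ applies if and
only if the two divisors have no common point. The law $e=0$, and no
other, applies to the pairs $(A,A)$.
\end{cor}
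\begin{proof}
We have $S_1=\{2g,2g+2,\dots,4g-2\}$ and
$\langle r,\psi_{2g+2b}\rangle=\ell(x^br)$. The functionals
$r\mapsto\ell(x^br)$, $b=0,\dots,g-1$, form a basis of the dual of
$R/I_1$. They remain independent on $I_2$ if and only if $I_1+I_2=R$.
For a regular pair $(A,A)$ the elements \eqref{four} generate $R$. So
$I_A\bar I_A=UR$ and $\deg(A\star\bar A)=0$, and Lemma \ref{minors}
gives the second assertion.
\end{proof}
For $e=1$ and $d=g$ the function $(-1)^g\bar r/\Delta$ is the monic
function of order $3g$ that vanishes on $\bar A_1$ and $\bar A_2$.
This is the function $R^{(1,2)}_{3g}$ of \cite{BL1}. So the law of
Buchstaber and Leykin is the case $d_1=d_2=d=g$, $e=1$ of Theorem
\ref{main}.

\begin{example}
Let $g=1$, $h=0$, $f=x^3+\lambda_4x+\lambda_6$ and $A_i=(x-x_i,y_i)$.
Then $S_1=\{2\}$, $S_0=\{3\}$, and
\[
\begin{pmatrix}\Delta_{1,1}&\Delta_{1,0}\\ \Delta_{0,1}&\Delta_{0,0}\end{pmatrix}=
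\begin{pmatrix}x_1-x_2&y_1+y_2\\ y_1-y_2&x_1^2+x_1x_2+x_2^2+\lambda_4\end{pmatrix}.
\]
This matrix has rank one, which is the identity \eqref{slope}. If
$\Delta_{1,e}\neq0$, then $r/\Delta=y-y_2-s(x-x_2)$ with
$s=\Delta_{0,e}/\Delta_{1,e}$, and $r'/\Delta=(x-x_1)(x-x_2)$.
Formulas \eqref{law} give $x_3=s^2-x_1-x_2$ and
$y_3=-y_2-s(x_3-x_2)$. If the first row vanishes, the sum is the point
of degree $0$.

\medskip Let $g=2$, $h=0$ and
$f=x^5+\lambda_4x^3+\lambda_6x^2+\lambda_8x+\lambda_{10}$. Take
\[
A_1=(x^2-u_2x-u_4,\ u_3x+u_5),\qquad A_2=(x^2-v_2x-v_4,\ v_3x+v_5).
\]
Denote by $a_m,b_m,c_m,w_m$ the entries of $\res x^mM(x)$, read by
rows. The rows and columns $4,\dots,7$ of $H$ form the matrix
\[
\begin{pmatrix}
a_0&b_0&a_1&b_1\\ c_0&w_0&c_1&w_1\\ a_1&b_1&a_2&b_2\\ c_1&w_1&c_2&w_2
\end{pmatrix},
\qquad
\begin{aligned}
&a_0=u_2-v_2,\quad b_0=u_3+v_3,\quad c_0=u_3-v_3,\\
&w_0=u_2^2+u_2v_2+v_2^2+u_4+v_4+\lambda_4.
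\end{aligned}
\]
Here $S_2=\{4,5\}$, $S_1=\{4,6\}$ and $S_0=\{5,7\}$. For a sum of
degree $2$ the three laws have the denominators
\begin{gather*}
\Delta_{2,2}=(u_2^3+u_2u_4+\lambda_4u_2-u_3^2)-(v_2^3+v_2v_4+\lambda_4v_2-v_3^2)+u_2v_4-u_4v_2,\\
\Delta_{2,1}=(u_2-v_2)(u_5-v_5)-(u_3-v_3)(u_4-v_4),\\
\Delta_{2,0}=b_0w_1-b_1w_0.
\end{gather*}
The second is the denominator of the genus $2$ formulas of \cite{BL1}.
For a regular pair all three vanish exactly when the sum has degree
less than $2$.
\end{example}

\section{Addition theorems on hyperelliptic Jacobians}
From now on $K$ is algebraically closed and the curve is nonsingular.
Let $C$ be its completion by the point $\infty$, and let $J$ be the
Jacobian. The points of degree less than $g$ form the theta divisor
$\Theta$, which is irreducible, ample and symmetric. The coefficients
of $U$ and $V$ are regular functions on $J^\circ=J\setminus\Theta$. Put
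$\mu(u,v)=u+v$ and $\delta(u,v)=u-v$.

We shall use the classical determinantal description of $\Theta$, see
\cite[Ch.~IV, \S3]{ACGH} and \cite{Ke}.

\begin{lemma}\label{theta}
Let $\mathcal{M}_t$ be a family of line bundles of degree $g+m-1$ on
$C$, where $m\geqslant g$, and let $D_t$ be a family of effective
divisors of degree $m$, both parametrized by a nonsingular variety.
The zero scheme of the determinant of the restriction map
$H^0(\mathcal{M}_t)\to H^0(\mathcal{M}_t|_{D_t})$ is the inverse image
of $\Theta$ under $t\mapsto[\mathcal{M}_t(-D_t-(g-1)\infty)]$.
\end{lemma}

We also need the following remark.

\begin{lemma}\label{units}
A regular function without zeros on $J^\circ\times J^\circ$ is
constant.
\end{lemma}
\begin{proof}
Its divisor on $J\times J$ is $k(\Theta\times J)+l(J\times\Theta)$.
Restriction to general fibres of the two projections shows that
$k\Theta$ and $l\Theta$ are principal. Hence $k=l=0$.
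\end{proof}

\subsection{Addition theorems for the hyperelliptic $\wp$-functions}
Let $K=\mathbb{C}$, $h=0$, and let $f$ have no term $x^{2g}$. In the
normalization of \cite[\S5]{BL1}, Jacobi inversion assigns to
$u\in J^\circ$ the point
\[
U=x^g-X^t\bwp(u),\qquad V=\tfrac12X^t\bwp'(u),\qquad X=(1,x,\dots,x^{g-1})^t.
\]
So the entries of $H$ become polynomials in $\bwp(u)$, $\bwp'(u)$,
$\bwp(v)$, $\bwp'(v)$, and Theorem \ref{main} takes the following
form.

\begin{cor}\label{wp}
Let $\sigma(u)\sigma(v)\neq0$. The $g+1$ polynomials
$\Delta_{g,0},\dots,\Delta_{g,g}$ vanish simultaneously if and only if
$\sigma(u+v)=0$. Whenever $\Delta_{g,e}\neq0$, we have
\begin{gather*}
x^g-X^t\bwp(u+v)=\frac{(-1)^g\,r^{g,e}_{3g}\;\overline{r^{g,e}_{3g}}}{\Delta_{g,e}^2\,U_1U_2},\\
\tfrac12X^t\bwp'(u+v)=\Big(y-\frac{(-1)^g\,r^{g,e}_{3g+1}\;\overline{r^{g,e}_{3g}}}{\Delta_{g,e}^2\,U_1U_2}\Big)
\bmod\big(x^g-X^t\bwp(u+v)\big).
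\end{gather*}
\end{cor}
Thus the formulas hold at every pair $(u,v)$ for which $u$, $v$ and
$u+v$ lie off the polar divisor $\Theta$.

The leading minor has a transcendental meaning.

\begin{theorem}\label{sigma}
For a constant $c\neq0$, independent of $u$ and $v$,
\[
\Delta_{g,g}=c\,\frac{\sigma(u+v)\,\sigma(u-v)}{\sigma(u)^2\sigma(v)^2}.
\]
\end{theorem}
\begin{proof}
Let $D_1,D_2$ be the divisors of $u,v\in J^\circ$. The $\varphi_i$,
$i\in S_g$, form a basis of sections of
$\mathcal{M}=\OO((3g-1)\infty-D_2)$, and
$\mathcal{M}|_{D_1}=I_2/I_1I_2$. Regard $\alpha_g$ as a section of the
line bundle $\bigwedge^g(I_2/I_1I_2)$ on $J^\circ\times J^\circ$. By
Lemma \ref{theta} its divisor is $\mu^*\Theta$. In the same way
$\beta_g$ is a section of $\bigwedge^g(\bar I_2/I_1\bar I_2)$ with the
divisor $\delta^*\Theta$. The pairing of Lemma \ref{pairing} is
nondegenerate at every point, so $\Delta_{g,g}$ has the divisor
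$\mu^*\Theta+\delta^*\Theta$. The right hand side is a regular
function on $J^\circ\times J^\circ$ with the same divisor, and Lemma
\ref{units} applies.
\end{proof}
For $g=1$ and $g=2$ these are the formulas of Weierstrass and Baker.
For all $g$ the same quotient of $\sigma$-functions was expressed as a
Pfaffian in the $\wp_{i,j}$ by Buchstaber, Enolskii and Leykin
\cite{BEL}.

\subsection{Biquadratic addition theorems}
We return to an arbitrary algebraically closed field. The first step
is to introduce projective coordinates on $J$. The idea of using
products of determinants of sections for this purpose is taken from
Anderson \cite{An}, who uses four factors and obtains a subsystem of
$|4\Theta|$. We use three.

Let $I$ be an ideal of codimension $n$, and let $m\geqslant g$. By
Lemma \ref{reduction} the elements of $I$ of order at most $n+g+m-1$
form a space of dimension $m$. Choose its basis $r_1,\dots,r_m$ and
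put
\[
[I](P_1,\dots,P_m)=\det\big(r_a(P_b)\big)\in R^{\otimes m}.
\]
For two $g$-tuples $P=(P_1,\dots,P_g)$ and $Q=(Q_1,\dots,Q_g)$ of
variable points of the curve let
\[
\mathcal{X}_I(P,Q)=\frac{[I](P,Q)\;[I](\bar P)\;[I](\bar Q)}
{\prod_{b=1}^gN_I(x(P_b))\,N_I(x(Q_b))}.
\]
Since $I_A\bar I_A=UR$, formula \eqref{rho} gives $I\bar I=N_IR$.
Hence $\mathcal{X}_I\in R^{\otimes2g}$, and its order in each variable
point is at most $5g-2$. By \eqref{rho} again, replacing $I$ by an
ideal $\rho I$ multiplies $\mathcal{X}_I$ by a nonzero constant. So we
may write $\mathcal{X}_u$, where $u\in J$ is the class of $I$. Below,
$\kappa$ runs over the monomials of $R^{\otimes2g}$ of weight at most
$5g-2$ in each variable point.

\begin{lemma}\label{embedding}
There are sections $t_\kappa$ spanning $H^0(J,\OO(3\Theta))$ such
that, for every $u$, the polynomial $\mathcal{X}_u$ is a nonzero
multiple of $\sum_\kappa t_\kappa(u)\kappa$. Thus the coefficients of
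$\mathcal{X}_u$ are homogeneous coordinates of $u$ in the embedding by
$|3\Theta|$.
\end{lemma}
\begin{proof}
Let $I=I_A$, where $A$ has the divisor $D$ of degree $d$. The
determinant $[I](P_1,\dots,P_m)$ is a section of
$\mathcal{M}^{\boxtimes m}$ on $C^m$, where
$\mathcal{M}=\OO((d+g+m-1)\infty-D)$. Factor the evaluation map as
\[
H^0(\mathcal{M})\to H^0(\mathcal{M}|_{P_1+\dots+P_m})\to\textstyle\bigoplus_b\mathcal{M}|_{P_b}.
\]
The determinant of the second arrow is locally a Vandermonde
determinant. By Lemma \ref{theta} the divisor of $[I]$ is therefore
the sum of the diagonals and of the divisor
$\{u+\sum[P_b-\infty]\in\Theta\}$; over $\mathbb{C}$ this is a formula
of Fay \cite[Ch.~II]{Fay}.

Put $G=C^{2g}$, $p=\sum[P_b-\infty]$ and $q=\sum[Q_b-\infty]$.
Consider on $J\times G$ the sum of three pull-backs of $\Theta$,
\[
\mathcal{D}=\{u+p+q\in\Theta\}+\{u-p\in\Theta\}+\{u-q\in\Theta\}.
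\]
The function $U$ has the divisor $D+\bar D-2d\infty$. Hence
$\mathcal{X}_u$, as a section of $\OO((5g-2)\infty)^{\boxtimes2g}$, has
the divisor $E+\mathcal{D}|_{\{u\}\times G}$, where $E$ is a sum of
diagonals independent of $u$.

By the theorem of the square and the seesaw principle,
$\OO(\mathcal{D})\cong\OO(3\Theta)\boxtimes\mathcal{N}$ for a line
bundle $\mathcal{N}$ on $G$. Let
$T\in H^0(\OO(3\Theta))\otimes H^0(\mathcal{N})$ be the equation of
$\mathcal{D}$. Multiply $T$ by the equation of $E$ and expand the
product in monomials as $\sum t_\kappa\otimes\kappa$. For each $u$ the
sections $\sum t_\kappa(u)\kappa$ and $\mathcal{X}_u$ have the same
divisor on the complete variety $G$, so they are proportional.

Multiplication by the equation of $E$ is injective. So the span of the
$t_\kappa$ contains the restriction of $T$ to every $J\times\{z\}$,
$z\in G$. The map $(p,q)\colon G\to J\times J$ is onto. Hence this
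span contains the equation of every sum of three translates of
$\Theta$ by points with sum zero. Now we use a lemma of Mumford
\cite[\S3]{Mu1}: if $L_1,L_2$ are ample line bundles on an Abelian
variety, then $H^0(L_1\otimes L_2)$ is spanned by the products
$H^0(L_1\otimes\xi)\cdot H^0(L_2\otimes\xi^{-1})$,
$\xi\in\mathrm{Pic}^0$. Applied twice, it shows that these equations
span $H^0(\OO(3\Theta))$. Finally, $3\Theta$ is very ample by the
theorem of Lefschetz.
\end{proof}

For $e=0,\dots,g$ let $s_1<s_2<\cdots$ be the elements of $\Sigma_e$.
Denote by $\kappa_e$ the monomial that has, for $b=1,\dots,g$,
\[
\text{weight}\quad s_{2g+1-b}+s_{g+1-b}-2e\quad\text{in }P_b,\qquad
\text{weight}\quad 2s_{g+1-b}-2e\quad\text{in }Q_b.
\]

\begin{lemma}\label{leading}
If $u$ has degree $e$, then $t_{\kappa_e}(u)\neq0$. In particular, the
$g+1$ sections $t_{\kappa_0},\dots,t_{\kappa_g}$ have no common zero.
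\end{lemma}
\begin{proof}
Order the monomials lexicographically by their weights in
$P_1,\dots,P_g$, $Q_1,\dots,Q_g$. Under multiplication the weights of
the leading monomials add, and conjugation does not change them. Take
$I=I_A$ with $\deg A=e$. The leading monomial of $[I](P,Q)$ has the
weights $s_{2g},\dots,s_1$. Those of $[I](\bar P)$ and $[I](\bar Q)$
have the weights $s_g,\dots,s_1$. The denominator has order $2e$ in
each point. So $\kappa_e$ is the leading monomial of $\mathcal{X}_u$.
\end{proof}

Now let $A_1,A_2$ be any two points, with classes $u,v$. For
$m\geqslant g$ put $T_m=\{i\in\Sigma_{d_2}\mid i\leqslant n+g+m-1\}$.
This set has $d_1+m$ elements. For two $m$-tuples $P,P'$ of variable
points border the Hankel matrix on both sides:
\[
B_m(P;P')=\det\begin{pmatrix}
H[T_m,T_m]&\big(\varphi_i(P_b)\big)_{i,b}\\[2pt]
\big(\psi_j(P'_b)\big)_{b,j}&0
\end{pmatrix}.
\]
For four $g$-tuples $P,Q,P',Q'$ define
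\begin{equation}\label{Z}
\mathcal{Z}=\frac{B_{2g}(P,Q;P',Q')\,B_g(\bar P;\bar P')\,B_g(\bar Q;\bar Q')}
{\prod U_1(x)U_2(x)},
\end{equation}
where the product is taken over the abscissas of all $4g$ variable
points.

\begin{lemma}\label{product}
For every pair,
$\mathcal{Z}=c\,\mathcal{X}_{u+v}(P,Q)\,\mathcal{X}_{u-v}(P',Q')$ with
$c\in K\setminus\{0\}$.
\end{lemma}
\begin{proof}
The span of the $\varphi_i$, $i\in T_m$, meets $I_1I_2$ in the
$m$-dimensional space that defines $[I_1I_2]$. Pass to a basis of the
span whose last $m$ elements lie in this space. The first $d_1$
elements then give a basis of $I_2/I_1I_2$. Do the same for the
$\psi_j$ and $I_1\bar I_2$. By Lemma \ref{pairing} the upper left
block becomes $\diag(H',0)$ with an invertible $H'$ of order $d_1$.
Expand the determinant along the $m$ rows and the $m$ columns that
pass through the zero block of $\diag(H',0)$. We find that $B_m(P;P')$
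is a nonzero multiple of $[I_1I_2](P)\,[I_1\bar I_2](P')$. It remains
to recall that $N_I=U_1U_2$ for both ideals.
\end{proof}

So the division in \eqref{Z} is exact. Let $Z_{\kappa,e}$ be the
coefficient of the monomial $\kappa(P,Q)\,\kappa_e(P',Q')$ in
$\mathcal{Z}$. The divisor in \eqref{Z} is monic. Hence, for given
$d_1$ and $d_2$, each $Z_{\kappa,e}$ is a universal polynomial over
$\mathbb{Z}$ in the coefficients of $U_i$, $V_i$, $f$ and $h$.

The section $t_{\kappa_g}$ has no zeros on $J^\circ$, so its divisor is
$3\Theta$. Thus $J^\circ$ is the affine chart $t_{\kappa_g}\neq0$.

\begin{theorem}\label{projective}
Embed $J$ by the sections $t=(t_\kappa)$. There is a complete system
of $g+1$ addition laws $(p_{\kappa,e})_\kappa$, $e=0,\dots,g$, of
bidegree $(2,2)$, such that on $J^\circ\times J^\circ$
\begin{equation}\label{dehom}
\frac{p_{\kappa,e}(t(u),t(v))}{t_{\kappa_g}(u)^2\,t_{\kappa_g}(v)^2}=Z_{\kappa,e}.
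\end{equation}
At every pair $(u,v)\in J\times J$ the values of the $p_{\kappa,e}$
agree with the $Z_{\kappa,e}$ up to a common nonzero factor. The law
number $e$ vanishes exactly where $t_{\kappa_e}(u-v)=0$.
\end{theorem}
\begin{proof}
We start as in \cite{LR}. The bundle $L=\OO(3\Theta)$ is symmetric, so
$\mu^*L\otimes\delta^*L\cong L^2\boxtimes L^2$. The map
$\Sym^2H^0(L)\to H^0(L^2)$ is onto, because the cube of an ample line
bundle on an Abelian variety is normally generated \cite{Ko,Se}.
Therefore there are forms of bidegree $(2,2)$ with
\[
p_{\kappa,e}(t(u),t(v))=t_\kappa(u+v)\,t_{\kappa_e}(u-v).
\]
For a fixed $e$ they make up an addition law, which vanishes exactly
where $t_{\kappa_e}(u-v)=0$. The system is complete by Lemma
\ref{leading}. By Lemmas \ref{embedding} and \ref{product}, at each
pair the arrays $(p_{\kappa,e})$ and $(Z_{\kappa,e})$ are nonzero and
proportional.

On $J^\circ\times J^\circ$ both sides of \eqref{dehom} are regular
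functions. Their common ratio is then a regular function without
zeros, and it is constant by Lemma \ref{units}. We absorb the constant
into the forms $p_{\kappa,e}$.
\end{proof}
Formula \eqref{dehom} determines the forms modulo the equations of
$J\times J$, and \eqref{Z} evaluates the laws at every pair. We do not
expand them in the homogeneous coordinates.

\begin{example}
Let $g=1$ and $u=(x_u,y_u)$. Then
\[
\mathcal{X}_u=\begin{vmatrix}1&x_u&y_u\\ 1&x(P)&y(P)\\ 1&x(Q)&y(Q)\end{vmatrix},
\qquad\kappa_1=y(P)\,x(Q),\qquad\kappa_0=x(P).
\]
The embedding is the Weierstrass cubic, and
$(t_{\kappa_1}:t_{\kappa_0})=(1:y_u)$. The two laws vanish where $u-v$
lies on the line at infinity and on the line $y=0$, respectively. This
is the complete system of Bosma and Lenstra \cite{BoL}.
\end{example}

\subsection{The number of laws}
The proof of the bound $g+1$ in \cite{AKR} uses the whole projective
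variety. It does not exclude that fewer laws cover
$J^\circ\times J^\circ$. We exclude this by integrating a differential
form over a cycle, a device familiar from the work of Bloch and
Srinivas \cite{BS}.

\begin{theorem}\label{lower}
Let $Y$ be a complex Abelian variety of dimension $g$ with an ample
line bundle $L$. Let $\Omega_1,\Omega_2\subset Y$ be nonempty Zariski
open sets. Then any $g$ regular sections of $\mu^*L^{-1}$ over
$\Omega_1\times\Omega_2$ have a common zero.
\end{theorem}
\begin{proof}
Suppose they have none. They form a nowhere vanishing section of the
rank $g$ bundle $(\mu^*L^{-1})^{\oplus g}$. Its top Chern class
$(-1)^gc_1(\mu^*L)^g$ is then zero in the Chow group of
$\Omega_1\times\Omega_2$. By the localization sequence
\cite[Proposition 1.8]{Fu}, the class $c_1(\mu^*L)^g$ on $Y\times Y$
is an integral combination of irreducible subvarieties $\Gamma$ of
dimension $g$, each contained in $(Y\setminus\Omega_1)\times Y$ or in
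$Y\times(Y\setminus\Omega_2)$.

Let $u_j$ and $v_j$ be linear coordinates on the two factors, and
consider the closed form
\[
\omega=\mathrm{d}u_1\wedge\dots\wedge\mathrm{d}u_g\wedge
\mathrm{d}\bar v_1\wedge\dots\wedge\mathrm{d}\bar v_g.
\]
Here the bar means complex conjugation. One of the projections of
$\Gamma$ has dimension less than $g$, so $\omega$ vanishes on the
smooth part of $\Gamma$. Hence
$\int_{Y\times Y}c_1(\mu^*L)^g\wedge\omega=0$.

On the other hand, $c_1(\mu^*L)$ is represented by the form
\[
\frac{\mathrm{i}}{2}\sum_{j,k}\eta_{jk}\,(\mathrm{d}u_j+\mathrm{d}v_j)\wedge
(\mathrm{d}\bar u_k+\mathrm{d}\bar v_k)
\]
with a constant positive definite Hermitian matrix $\eta$. Only the
terms $\mathrm{d}v_j\wedge\mathrm{d}\bar u_k$ survive multiplication
by $\omega$. So the integrand is $g!\det\eta$ times a nonzero constant
form of top degree, and the integral is not zero. This is a
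contradiction.
\end{proof}

\begin{cor}\label{optimal}
Let $K=\mathbb{C}$.
\begin{enumerate}
\item For any projective embedding of $J$, a system of addition laws
of any bidegrees that covers $\Omega_1\times\Omega_2$, where
$\Omega_i\subset J$ are nonempty Zariski open sets, has at least $g+1$
members.
\item Take any $g$ collections of $g$ columns of $H$, or of finite
linear combinations of columns with coefficients regular on
$J^\circ\times J^\circ$. Then at some pair in $J^\circ\times J^\circ$
each collection has rank less than $g$.
\end{enumerate}
\end{cor}
\begin{proof}
(1) Shrink each $\Omega_i$ so that it lies in a standard affine chart.
A law becomes a regular vector function whose value at $(u,v)$ lies on
the line representing the point $u+v$. In other words, it is a section
of $\mu^*\OO(-1)$, and Theorem \ref{lower} applies.

(2) By Lemma \ref{pairing} a collection has rank $g$ exactly where the
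corresponding section of $\bigwedge^g(\bar I_2/I_1\bar I_2)$ does not
vanish. The proof of Theorem \ref{sigma} shows that this line bundle
is $\OO(\delta^*\Theta)$, and that $\mu^*\Theta+\delta^*\Theta$ is
principal on $J^\circ\times J^\circ$. So the bundle is
$\mu^*\OO(-\Theta)$, and Theorem \ref{lower} applies again.
\end{proof}

Thus the number $g+1$ cannot be lowered in Theorem \ref{main} or in
Theorem \ref{projective}.

The construction attains this number because an ideal of a
hyperelliptic curve has, up to a shift, only $g+1$ possible sets of
orders. The other plane curves considered in \cite{BL2} have more such
sets. For them the problem of writing down a complete system of $g+1$
laws remains open.

\begin{thebibliography}{99}
\bibitem{An} G.W.~Anderson, Abeliants and their application to an
elementary construction of Jacobians, \emph{Adv. Math.} \textbf{172}
(2002), 169--205; Edited $4\Theta$-embeddings of Jacobians,
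\emph{Michigan Math. J.} \textbf{52} (2004).

\bibitem{ACGH} E.~Arbarello, M.~Cornalba, P.A.~Griffiths, J.~Harris,
\emph{Geometry of Algebraic Curves}, Vol.~I, Springer, 1985.

\bibitem{AKR} C.~Arene, D.~Kohel, C.~Ritzenthaler, Complete addition
laws on abelian varieties, \emph{LMS J. Comput. Math.} \textbf{15}
(2012), 308--316.

\bibitem{Ber} J.~Bernatska, Abelian function fields on Jacobian
varieties, arXiv:2412.05455.

\bibitem{BK} J.~Bernatska, Y.~Kopeliovich, Addition of divisors on
hyperelliptic curves via interpolation polynomials, \emph{SIGMA}
\textbf{16} (2020), 053.

\bibitem{BS} S.~Bloch, V.~Srinivas, Remarks on correspondences and
algebraic cycles, \emph{Amer. J. Math.} \textbf{105} (1983),
1235--1253.

\bibitem{BoL} W.~Bosma, H.W.~Lenstra, Jr., Complete systems of two
addition laws for elliptic curves, \emph{J. Number Theory} \textbf{53}
(1995), 229--240.

\bibitem{BEL} V.M.~Buchstaber, V.Z.~Enolskii, D.V.~Leykin, A recursive
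family of differential polynomials generated by the Sylvester identity
and addition theorems for hyperelliptic Kleinian functions,
\emph{Funct. Anal. Appl.} \textbf{31} (1997), 240--251.

\bibitem{BL1} V.M.~Buchstaber, D.V.~Leykin, Hyperelliptic addition
law, \emph{J. Nonlinear Math. Phys.} \textbf{12} (2005), suppl.~1,
106--123. Statement numbers refer to the arXiv version of 2004.

\bibitem{BL2} V.M.~Buchstaber, D.V.~Leykin, Addition laws on Jacobian
varieties of plane algebraic curves, \emph{Trudy Mat. Inst. Steklova}
\textbf{251} (2005), 54--126.

\bibitem{Ca} D.G.~Cantor, Computing in the Jacobian of a hyperelliptic
curve, \emph{Math. Comp.} \textbf{48} (1987), 95--101.

\bibitem{Fay} J.D.~Fay, \emph{Theta Functions on Riemann Surfaces},
Lecture Notes in Math. 352, Springer, 1973.

\bibitem{Fl} E.V.~Flynn, The group law on the Jacobian of a curve of
genus 2, \emph{J. Reine Angew. Math.} \textbf{439} (1993), 45--69.

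\bibitem{Fu} W.~Fulton, \emph{Intersection Theory}, 2nd ed., Springer,
1998.

\bibitem{Ke} G.~Kempf, On the geometry of a theorem of Riemann,
\emph{Ann. of Math.} \textbf{98} (1973), 178--185.

\bibitem{Ko} S.~Koizumi, Theta relations and projective normality of
Abelian varieties, \emph{Amer. J. Math.} \textbf{98} (1976), 865--889.

\bibitem{Kop} Y.~Kopeliovich, Algebraic solution of the Jacobi inverse
problem and explicit addition laws, arXiv:2502.00469.

\bibitem{LT} J.~Laga, J.A.~Thorne, Kummers, spinors, and heights,
arXiv:2507.06865.

\bibitem{LR} H.~Lange, W.~Ruppert, Complete systems of addition laws
on abelian varieties, \emph{Invent. Math.} \textbf{79} (1985),
603--610.

\bibitem{Mu1} D.~Mumford, Varieties defined by quadratic equations,
in: \emph{Questions on Algebraic Varieties} (C.I.M.E., Varenna, 1969),
Cremonese, Rome, 1970, 29--100.

\bibitem{Mu2} D.~Mumford, \emph{Tata Lectures on Theta II},
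Birkh\"auser, 1984.

\bibitem{Se} T.~Sekiguchi, On projective normality of abelian
varieties II, \emph{J. Math. Soc. Japan} \textbf{29} (1977), 709--727.

\bibitem{Ur} D.~Urbanik, Explicit rational group law on hyperelliptic
Jacobians of any genus, arXiv:1808.01593.
\end{thebibliography}
\end{document}
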